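\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tight Bounds on the Efficiency of Best-Response Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{deviator rule} decides who moves next in best-response dynamics. Its \emph{inefficiency} compares the equilibrium it reaches with the best one reachable from the same profile. In network formation games with $n$ players, the inefficiency is at most the price of anarchy, $n$. Feldman, Snappir and Tamir proved that beating a certain constant fraction of $n$ is NP-hard.

We show that beating the price of anarchy even by an additive $2^{-n}$ is PSPACE-hard. This holds with a single source, in both directed and undirected networks. We also settle the restricted networks studied by these authors. For series of parallel paths, we compute an optimal sequence in polynomial time, with no assumption on the sources and targets. For extension-parallel networks, inefficiency $n-n^{\delta}$ is NP-hard to achieve. For weighted players on parallel edges, the known lower bounds were $3/2$ for polynomial-time rules and $\Omega(\sqrt n)$ for local rules. We prove tight bounds of $(n+1)/2$ and $n/2+1$, respectively.
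\end{abstract}

\section{Introduction}

Best-response (BR) dynamics is the simplest account of how selfish players arrive at a Nash equilibrium (NE): one at a time, dissatisfied players switch to their best strategies. When the players share the costs of network edges equally, this process always stops. Where it stops depends on the order of the moves, and the costs of two possible outcomes can differ by a factor as large as the number of players.

Feldman, Snappir and Tamir \cite{FST} asked what an authority can achieve if it controls this order and nothing else. They solved the problem for symmetric games and for some games on series of parallel paths, and gave lower bounds for several other classes. Their results leave open whether an efficient authority can always save a constant fraction of the worst-case loss, and whether a common source helps. For weighted players on parallel edges, they leave open every polynomial-time guarantee between $3/2$ and $n$. This paper answers these questions.

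\subsection{Model and Problem Statement}

In a \emph{network formation game}, each of $n$ players selects a path from her source to her target. Every edge $e$ has a rational cost $c_e\ge 0$, split equally among its users. In a \emph{weighted} game, player $i$ has a weight $w_i>0$, and costs are split in proportion to the weights. The social cost is the total cost of the edges in use. A game is \emph{single-source} if all players have the same source. The restricted topologies are defined in Appendix~\ref{app:top}.

A player is \emph{suboptimal} if she can strictly lower her cost, and \emph{optimal} otherwise. A \emph{move} is a switch of a suboptimal player to her best response. Let $\OPT(p)$ be the least social cost of a NE reachable by moves from the profile $p$.

\paragraph{Deviator rules and their inefficiency.}
A \emph{deviator rule} receives a game and a profile that is not a NE, and names a suboptimal player. It is a \emph{polynomial-time} rule if each such choice takes polynomial time; the number of moves is not restricted. A rule has \emph{inefficiency at most $\rho(n)$} in a class of games if, in every $n$-player game of the class and from every profile $p^0$, it leads to a NE of cost at most $\rho(n)\OPT(p^0)$. In a NE, nobody pays more than the full cost of her shortest path. Hence the price of anarchy is at most $n$, and so is the inefficiency of every rule.

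\paragraph{Local deviator rules.}
The \emph{state vector} of a player lists her weight, her payment, the total cost of her path, and the last two quantities after her best response. A rule is \emph{local} if there are no two distinct state vectors $u,u'$ such that it selects $u$ in one profile containing both, and $u'$ in another profile containing both. The two profiles may belong to different games. An example is \emph{Min-Path}, which selects a suboptimal player whose best-response path has the least total cost.

\paragraph{Ties.}
In \cite{FST}, ties between best responses are broken arbitrarily, although the algorithms there treat the best response as a single path. Adversarial ties would make the problem degenerate. For example, take parallel edges of costs $n-1$ and $1$, place $n-1$ players of weight $\frac{n-2}{n-1}$ on the first, and place a player of weight $1$ on a third, very expensive edge. She is the only suboptimal player, and she is indifferent between two moves that lead to social costs $n-1$ and $1$.

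We therefore fix an efficiently computable tie-breaking, used both by the rule and in $\OPT$. Our lower bounds do not exploit ties: they hold for every tie-breaking, fixed or adversarial. Our upper bounds for weighted games hold for every fixed tie-breaking. In Section~\ref{sec:spp}, ties are broken segment by segment: a player keeps her edge if it is optimal, and otherwise takes the first optimal edge in a fixed order. All these conventions agree when best responses are unique.

\subsection{Our Results}

Our main result is Theorem~\ref{thm:main}. Unless $\mathrm{P}=\mathrm{PSPACE}$, no polynomial-time rule has inefficiency at most $n-2^{-n}$. This strengthens \cite[Theorem 2.1]{FST} in three ways. The ratio rises from $\Omega(n)$ to the price of anarchy itself. The hardness rises from NP to PSPACE, where an optimal rule can be computed. Finally, one source suffices, and the network may be directed or undirected.

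The table compares all our results with those of \cite{FST}. Here SPP stands for series of parallel paths, EP stands for extension-parallel, and $m$ is the number of segments.

\begin{center}
\small
\begin{tabular}{|p{3.3cm}|p{5.1cm}|p{6.1cm}|}
\hline
Class & Known \cite{FST} & This paper\\ \hline
General networks & $\Omega(n)$ is NP-hard, with many sources & $n-2^{-n}$ is PSPACE-hard, with one source (Theorem~\ref{thm:main})\\ \hline
SPP networks & optimal rule for one source or for proper intervals & optimal rule for all instances, in time $O(nm^3)$ (Theorem~\ref{thm:spp})\\ \hline
EP networks, one source & $\Omega(n)$ for local rules & $n-n^{\delta}$ is NP-hard (Theorem~\ref{thm:ep})\\ \hline
Weighted parallel edges, efficient rules & $3/2$ is NP-hard & $\frac{n+1}{2}$ is achievable, and $\frac{n+1}{2}-2^{-n}$ is NP-hard (Theorems~\ref{thm:upper} and~\ref{thm:whard})\\ \hline
Weighted parallel edges, local rules & $\Omega(\sqrt n)$ & at least $\lfloor n/2\rfloor+1$, and Min-Path achieves $n/2+1$ (Theorems~\ref{thm:upper} and~\ref{thm:local})\\ \hline
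\end{tabular}
\end{center}

\subsection{Related work}

The model and the questions come from \cite{FST}, and we know of no later improvement of the bounds in the table. We reuse four ideas from that paper. The first mover through a segment of an SPP network determines its final edge. Two opposite incentive constraints can test a subset sum for equality. One player who opens a cheap edge can draw a crowd after her. A local rule can be defeated by two games with common state vectors.

Anshelevich et al.\ \cite{AD} studied fair cost sharing in networks and showed that BR sequences can be exponentially long. Finding a pure NE is PLS-complete in network congestion games \cite{FPT,ARV} and in directed network formation games \cite{Syr}. Tight PLS-reductions \cite{SY} also make it PSPACE-hard to find an equilibrium of a congestion game that is reachable from a given profile \cite{FPT,ARV}. Such statements do not by themselves bound inefficiency, because a deviator rule may use exponentially many moves and only the cost of its outcome matters.

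Our main reduction passes through facility location games with fair cost sharing (see, e.g., \cite{HT}). It starts from graph recoloring, whose PSPACE-completeness is due to Bonsma and Cereceda \cite{BC}.

\section{Network Formation Games}

Section~\ref{sec:general} proves the main theorem. Sections~\ref{sec:spp} and~\ref{sec:ep} treat SPP and EP networks, and Section~\ref{sec:weighted} treats weighted players. The four parts are independent, and each has its own notation.

\subsection{The Inefficiency in General Networks}
\label{sec:general}

\begin{theorem}
\label{thm:main}
Unless $\mathrm{P}=\mathrm{PSPACE}$, no polynomial-time deviator rule has inefficiency at most $n-2^{-n}$ in unweighted single-source network formation games. This holds both for directed and for undirected networks. On the other hand, in all unweighted games a rule with inefficiency $1$ is computable in polynomial space.
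\end{theorem}

We first replace networks by a simpler model. A \emph{facility game} has facilities $f$ with costs $c_f>0$. Player $i$ has a nonempty set of facilities, called her \emph{options}, with rational \emph{offsets} $d_{if}$ that may be negative. If $\ell$ other players are on $f$, then its \emph{price} for $i$ is
\[
d_{if}+\frac{c_f}{\ell+1}.
\]
She has one further strategy, to \emph{exit}, at a fixed price $\gamma_i$. Initially everybody is on a facility. A \emph{run} is a sequence of moves, with arbitrary tie-breaking, that stops at the first exit if there is one.

\begin{lemma}
\label{lem:embed}
Given a facility game with $n\ge2$ players and an initial profile, one can construct in polynomial time a single-source network formation game on the same players, directed or undirected as desired, an initial profile, and a number $C$, such that:
\begin{enumerate}
\item Until the first exit, the two games have the same suboptimal players and best responses.
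\item After the first exit, unique best responses lead to a NE of cost at most $C$.
\item Every profile reached without an exit costs more than $(n-2^{-n})C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\ge1$ bound all $c_f$, $|d_{if}|$ and $|\gamma_i|$. Put $\Lambda=13n^22^nB$ and $C=\Lambda+6nB$. The nodes are the source $s$, two nodes $h$ and $g$, the facilities, and a target $t_i$ for each player. The edges and their costs are
\[
(s,h):\ n\Lambda,\qquad (h,f):\ c_f,\qquad (f,t_i):\ 5B+d_{if},\qquad
(s,g):\ \Lambda,\qquad (g,t_i):\ 5B+\gamma_i,
\]
where $(f,t_i)$ is present if $f$ is an option of $i$. The option $f$ corresponds to the path $s,h,f,t_i$, and exiting corresponds to $s,g,t_i$. Call these paths \emph{direct}.

In the undirected network, every other $s$--$t_i$ path visits another target $t_j$. Suppose all other players use direct paths. Then such a path has an unshared edge at $t_i$, and two edges at $t_j$ that are shared with at most one player. These three edges cost $i$ at least $4B+2B+2B=8B$. A direct path with the same first edge costs her at most $7B$ beyond that edge. By induction, only direct paths are ever used.

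Before the first exit, each direct path costs its player $\Lambda+5B$ plus the corresponding price. This proves (1). The social cost is then at least $n\Lambda$, and $n\Lambda/C=n-6n^2B/C>n-2^{-n}$. This proves (3).

After an exit, the direct path through $g$ costs any other player at most $\Lambda/2+6B<\Lambda$, whereas the edge $(s,h)$ costs her at least $\Lambda$. So the other players can be moved to $g$ one by one. The result is a NE of cost at most $C$.
\end{proof}

\paragraph{The construction.}
An instance of \textsc{Recoloring} consists of a graph $H$ and two proper $4$-colorings $\varphi,\psi$. It asks whether $\varphi$ can be turned into $\psi$ by recoloring one vertex at a time, keeping the coloring proper throughout. This problem is PSPACE-complete \cite{BC}. By adding an isolated vertex, we may assume that $\varphi\ne\psi$.

Given two instances, we build a facility game with one \emph{module} for each. In a module, \emph{tokens} hold the current coloring, and \emph{scouts} lead them to new colors. A \emph{clock} lets the scouts move exponentially many times. A \emph{judge} exits when the coloring is $\psi$.

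Fix an instance $(H,\varphi,\psi)$, and put $N=4|V(H)|$, $K=2|V(H)|+1$ and $Q=5N^2$. Its module has the following facilities:
\begin{itemize}
\item a \emph{color facility} $(v,a)$ of cost $4$ for each vertex $v$ and color $a$;
\item facilities $R,Z,Y_1,\dots,Y_K$, each of cost $4$;
\item facilities $P_0,X_0,P_1,X_1,\dots,P_K,X_K$, of costs $4Q,4Q^2,4Q^3,\dots$ in this order.
\end{itemize}

Most players have a \emph{home}, which is an option with offset $0$. An option $f$ has \emph{threshold} $\theta\in\{1,\dots,N\}$ if its offset is $-\frac{c_f}{2}\bigl(\frac1\theta+\frac1{\theta+1}\bigr)$. It is \emph{active} if at least $\theta$ other players are on $f$. An active option has a negative price. An inactive option has price at least $c_f/(2\theta(\theta+1))>c_f/Q$. In the table below, the home of a player with a threshold option $f$ always costs at most $c_f/Q$. Consequently:
\begin{equation}
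\label{eq:threshold}
\text{an active option is strictly better than home, and an inactive one is strictly worse.}
\end{equation}

\begin{center}
\small
\begin{tabular}{|l|l|l|l|}
\hline
Player & Home & Options: threshold & Other options: offset\\ \hline
token of $v$ & & & every $(v,a)$: $0$\\
scout of $(v,a)$ & $(v,a)$ & $P_0$: $N$ & $(u,a)$ for $uv\in E(H)$: $1$\\
$p_k$, $0\le k\le K$ & $P_k$ & $X_k$: $1$ & \\
$y_k$, $1\le k\le K$ & $Y_k$ & $X_k$: $2$ & \\
$x_{k-1}$, $1\le k\le K$ & $X_{k-1}$ & $X_k$: $3$; \ $P_k$: $1$ & \\
starter $x_K$ & & & $X_K$: $5$; \ $R$: $0$\\
judge & & & $Z$: $1$; \ watched facilities: $0$\\ \hline
\end{tabular}
\end{center}

The judge \emph{watches} all $(v,a)$ with $a\ne\psi(v)$, and also the facility $R$ of the other module. This is the only link between the modules. Her exit price is $3$. All other players have an exit price above every facility price, so only a judge can exit in a run. All numbers have polynomially many bits.

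For $1\le k\le K$, \emph{level $k$} of the clock consists of $p_k,y_k,x_{k-1}$. It is \emph{full} if these three players and $x_k$ are on $X_k$. It is \emph{empty} if nobody is on $X_k$, the players $p_k,y_k$ are at home, and $x_{k-1}$ is on $P_k$.

Initially, level $K$ is full and all other levels are empty. The scouts and $p_0$ are on $P_0$, the token of $v$ is on $(v,\varphi(v))$, and the judge is on $Z$.

\begin{claim}
\label{clm:sound}
If a run ends with the exit of a judge, then her module encodes a yes-instance, and the starter of the other module has not moved.
\end{claim}

\begin{proof}
Say that $(u,a)$ and $(v,a)$ \emph{conflict} if $uv\in E(H)$. We show that two conflicting facilities are never both occupied. This is true initially. Consider a move into an empty color facility $f$.

The mover is not a token, who would pay $4$ and already pays at most $4$. She is not the judge, who would pay $4$ and can exit for $3$. She is not the scout of another facility, who would pay $5$ and can go home for at most $4$. So she is the scout of $f$, and pays $4$. If another player occupied a facility conflicting with $f$, the scout could pay at most $3$ there, and $f$ would not be a best response. The invariant is therefore preserved.

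It follows that the tokens always describe a proper coloring, which changes at one vertex at a time. When the judge exits, no other player is on a watched facility, since such a facility would have price at most $2$. Hence the coloring is $\psi$, and the other starter is not on her facility $R$. A starter always strictly prefers $R$ to $X_K$, so that starter has never moved.
\end{proof}

\begin{claim}
\label{clm:complete}
If a module encodes a yes-instance, then some run of unique best responses ends with the exit of its judge.
\end{claim}

\begin{proof}
We move only players of this module. The activity of the threshold options of level $k$ depends only on the positions of $x_k,p_k,y_k,x_{k-1}$. By \eqref{eq:threshold}, the following are sequences of unique best responses.
\begin{itemize}
\item Suppose level $k$ is full and $x_k$ leaves $X_k$. Then $x_{k-1}$ goes home, $y_k$ goes home, $p_k$ goes home, and $x_{k-1}$ goes to $P_k$. The level is now empty.
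\item Suppose level $k$ is empty and $x_k$ enters $X_k$. Then $p_k$ goes to $X_k$, $x_{k-1}$ goes home, $y_k$ goes to $X_k$, and $x_{k-1}$ goes to $X_k$. The level is now full.
\end{itemize}
In both cases, $x_{k-1}$ enters $X_{k-1}$ and later leaves it. If $k>1$, we run the appropriate sequence of level $k-1$ recursively after each of these two moves. Thus the single move of the starter to $R$ makes $x_0$ enter and leave $X_0$ a total of $2^{K-1}=4^{|V(H)|}$ times each.

After each entry of $x_0$, we move $p_0$ to $X_0$. After each departure, we move $p_0$ back to $P_0$. This gives $4^{|V(H)|}$ \emph{rounds}, in each of which $p_0$ leaves $P_0$ and returns. The tokens and scouts do not affect any of these best responses.

One round suffices for a legal recoloring of a vertex $v$ with a new color $a$. When $p_0$ leaves, the scout of $(v,a)$ sees only $N-1$ other players on $P_0$. Her home and all facilities conflicting with it are empty, so her unique best response is to go home. The token of $v$ then joins her, paying $2$ instead of $4$. When $p_0$ returns, $P_0$ is active for the scout, and she returns as well.

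A shortest recoloring sequence has fewer than $4^{|V(H)|}$ steps, so the tokens can be brought to $\psi$, with all scouts back on $P_0$. Every watched facility is then empty. The judge compares the prices $5$, $4$ and $3$, and exits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a polynomial-time rule with inefficiency at most $n-2^{-n}$, and let $L\in\mathrm{PSPACE}$. As PSPACE is closed under complement, an input $w$ can be mapped in polynomial time to two \textsc{Recoloring} instances $I_0,I_1$ such that $I_1$ is a yes-instance iff $w\in L$, and $I_0$ is a yes-instance iff $w\notin L$. Build their modules and apply Lemma~\ref{lem:embed}.

Let $I_b$ be the unique yes-instance. By Claim~\ref{clm:complete} and Lemma~\ref{lem:embed}, $\OPT(p^0)\le C$, so $S$ must lead to an exit. By Claim~\ref{clm:sound}, the first exit is made by the judge of module $b$, and the starter of module $1-b$ does not move before it.

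Initially, only the starters and the judges are suboptimal. Suppose a judge moves before any starter does. Since $\varphi\ne\psi$, she joins a token on a watched facility, at price $2$. She is then optimal, and nobody else has become suboptimal. Hence one of the first three moves is made by a starter, and no exit precedes it. The first starter to move must belong to module $b$. So three calls to $S$ decide whether $w\in L$.

For the last assertion, profiles have polynomial size and moves are computable in polynomial time. By Savitch's theorem, $\OPT(p)$ is computable in polynomial space. A rule that always selects a move preserving $\OPT$ is optimal, because every BR sequence terminates \cite{Ros}.
\end{proof}

\subsection{Optimal BR Sequences in SPP Networks}
\label{sec:spp}

In an SPP network, player $i$ chooses one edge in each segment of an interval $I_i$. The algorithms of \cite[Section 2.3]{FST} branch on the first mover. This fails for nested intervals, since a longer interval can link the segments on her left with those on her right. We branch instead on the last mover who affects the outcome.

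\begin{theorem}
\label{thm:spp}
In every unweighted game on an SPP network with $m$ segments, an optimal BR sequence can be computed from the initial best responses in time $O(nm^3)$. Hence SPP games have a polynomial-time deviator rule with inefficiency $1$.
\end{theorem}

\begin{proof}
A segment with no users or with an edge of cost $0$ contributes nothing to the cost of any NE. Consider any other segment, and let $\ell_e$ be the number of players on its edge $e$. Suppose some user is on an edge $e$ that is optimal for her in this segment. Then
\[
c_e/\ell_e\le c_f/(\ell_f+1)\qquad\text{for all edges } f\ne e \text{ of the segment}.
\]
The users of $e$ keep it, and $e$ is the unique optimal edge of every other user. The inequalities persist as players join $e$, so every BR sequence ends with all users on $e$.

Call the remaining segments \emph{open}. A player whose interval contains an open segment is suboptimal. An open segment $j$ is unchanged until some player $i$ with $j\in I_i$ moves. She chooses the same edge as she would in $p^0$; let $\gamma_{ij}$ be its cost. By the previous paragraph, this is the final edge of the segment.

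Delete the segments that are not open in $p^0$, and renumber the others. Each $I_i$ remains an interval, possibly empty. Define the cost of an ordered list of players by charging $\gamma_{ij}$ for each covered segment $j$, where $i$ is the first listed player with $j\in I_i$. Every BR sequence that ends in a NE gives a list covering all segments. Conversely, every such list can be executed, by skipping the players who cover no new segment and finishing arbitrarily. The cost of the list and that of the resulting NE differ by a constant. It remains to find a cheapest list.

Let $F(a,b)$ be the least cost of a list whose intervals have union exactly $[a,b]$. It is $\infty$ if there is no such list, and $0$ if $[a,b]$ is empty. Define
\[
H_i(a,b)=\min_{\emptyset\ne Z\subseteq[a,b]\cap I_i}\Bigl(\sum_{j\in Z}\gamma_{ij}+\sum_{J}F(J)\Bigr),
\]
where $J$ ranges over the maximal intervals of $[a,b]\setminus Z$, and an empty minimum is $\infty$. We claim that, for $a\le b$,
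\begin{equation}
\label{eq:F}
F(a,b)=\min_{i:\ I_i\subseteq[a,b]}H_i(a,b).
\end{equation}
Given $i$ and $Z$, concatenate optimal lists for the disjoint intervals $J$ and append $i$. She is charged exactly for $Z$, which proves ``$\le$''. Conversely, take an optimal list in which every player covers a new segment. Let $i$ be its last player and $Z$ her set of new segments. Every earlier interval avoids $Z$, so it lies inside one $J$. The earlier players inside $J$ cover it, and cost at least $F(J)$. This proves ``$\ge$''.

Splitting at the largest element $j$ of $Z$ gives
\begin{equation}
\label{eq:H}
H_i(a,b)=\min_{j\in[a,b]\cap I_i}\Bigl(\min\{F(a,j-1),H_i(a,j-1)\}+\gamma_{ij}+F(j+1,b)\Bigr).
\end{equation}
Evaluating \eqref{eq:H} and \eqref{eq:F} by increasing interval length takes $O(nm^3)$ arithmetic operations, and backtracking yields the list. The deviator rule recomputes the list in each profile and selects its first player, or any suboptimal player if no segment is open.
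\end{proof}

\subsection{Hardness for Extension-Parallel Networks}
\label{sec:ep}

Theorem~\ref{thm:spp} does not extend to all series-parallel networks.

\begin{theorem}
\label{thm:ep}
Fix $0<\delta<1$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time deviator rule has inefficiency at most $n-n^{\delta}$ in unweighted single-source games on EP networks.
\end{theorem}

We reduce from the NP-complete problem \textsc{Subset Sum}: given positive integers $b_1,\dots,b_k$ and $T$, decide whether some of the $b_i$ sum to $T$. Put
\[
c_{2i-1}=(i+2)(i+3)b_i,\qquad A=T+\sum_{i=1}^k c_{2i-1},\qquad Q=4(2k+3)^2(A+1),\qquad c_{2i}=Q^i .
\]
For $U\subseteq\{1,\dots,2k\}$, write $u_j=|U\cap\{1,\dots,j\}|$, and define
\[
f(U)=\sum_{j=1}^{2k}\frac{c_j}{3+u_j},\qquad F=T+\sum_{i=1}^k\frac{c_{2i-1}+c_{2i}}{i+3}.
\]

\begin{claim}
\label{clm:f}
In a yes-instance, $f(U)=F$ for some $U$. In a no-instance, $|f(U)-F|\ge1$ for every $U$.
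\end{claim}

\begin{proof}
Suppose $u_{2i}=i$ for all $i$, so that $U$ contains exactly one element of each pair $\{2i-1,2i\}$. Then $f(U)-F=\sum_{i:\,2i\in U}b_i-T$, which is an integer.

Otherwise, let $i$ be the largest index with $u_{2i}\ne i$. The contribution of $c_{2i}$ to $f(U)-F$ has absolute value at least $Q^i/(2k+3)^2=4(A+1)Q^{i-1}$. All other contributions total at most $2Q^{i-1}+A$ in absolute value. Hence $|f(U)-F|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ep}]
Choose an integer $n\ge(2k+6)^{1/\delta}$ of polynomial size, and put $N=n-2k-5$. Then $N>n-n^\delta$. The network has source $s$ and consists of three parts.
\begin{itemize}
\item The \emph{spine} is a path $s,v_{2k},v_{2k-1},\dots,v_1,v_0,r$. The edge into $v_j$ costs $c_j$ for $j\ge1$, the edge into $v_0$ costs $27F$, and the last edge is free. For each $j\ge1$, an \emph{item player} with target $v_j$ starts on an extra edge $(s,v_j)$ of cost $3(c_1+\dots+c_{2k})$. Two more players have target $v_0$ and start on the spine.
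\item Two parallel edges lead from $s$ to a node $x$: the \emph{old} edge, of cost $20F+1$, and the \emph{new} edge, of cost $20F-1$. The edge $(x,r)$ is free. Player $a$ has target $r$, and player $b$ has target $x$. Both start on the old edge.
\item Let $C$ be the total cost of the edges so far, and put $\Lambda=N(C+2)$. The edge $(r,t)$ costs $\Lambda-20F/3$. Two parallel edges lead from $s$ to a node $y$: the \emph{large} edge, of cost $(N+1)\Lambda$, and the \emph{small} edge, of cost $\Lambda+1$. The edge $(y,t)$ is free. A \emph{crowd} of $N$ players with target $y$, and a player $z$ with target $t$, start on the large edge.
\end{itemize}
This is an EP network with $n$ players. Call a profile \emph{critical} if both $a$ and $b$ use the new edge. We describe all possible moves up to the first critical profile.

An extra edge is more expensive than the corresponding prefix of the spine, even when two players share it. So each item player moves at most once, to the spine, and the two players with target $v_0$ never move.

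The crowd and $z$ pay $\Lambda$ each, which is less than the cost of the small edge. Player $z$ would gain only by reaching $r$ for less than $20F/3$. The spine costs her at least $27F/4$, and the old edge at least $(20F+1)/3$. The new edge is cheap enough only in a critical profile. So these players do not move either.

Let $U$ be the set of item players who have moved. The spine costs player $a$ exactly $9F+f(U)$, and this never increases. Neither $a$ nor $b$ gains by leaving their shared edge for an empty new edge. Hence their only possible moves are the following, in this order:
\begin{enumerate}
\item $a$ moves to the spine, which is possible iff $f(U)<F+\frac12$;
\item $b$, now alone, moves to the new edge;
\item $a$ moves to the new edge, which is possible iff $f(U)>F-\frac12$.
\end{enumerate}
Since $f(U)$ never increases, Claim~\ref{clm:f} shows that a critical profile is reachable exactly in the yes-instances. A sequence that reaches one does so within $2k+3$ moves. A sequence that never reaches one ends with cost at least $(N+1)\Lambda$.

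In a critical profile, $z$ can move to the path through the new edge. The crowd then pays $\Lambda+\Lambda/N>\Lambda+1$ each, and can be moved to the small edge. Player $z$ follows, because $(\Lambda+1)/2<\Lambda-20F/3$. None of these players moves again, so every continuation ends with cost at most $\Lambda+1+C<(N+1)\Lambda/N$.

Thus a rule with inefficiency at most $N$ reaches a critical profile in every yes-instance. Running it for $2k+3$ moves decides \textsc{Subset Sum}.
\end{proof}

\subsection{Weighted Games on Parallel Edges}
\label{sec:weighted}

We assume that edge costs are positive, since otherwise every NE has cost $0$. Let $W_e$ be the total weight on the edge $e$, and $n_e$ its number of players. The \emph{density} of $e$ is $W_e/c_e$. The \emph{value} of $e$ to player $i$ is its density if she is on $e$, and $(W_e+w_i)/c_e$ otherwise. Her payment is $w_i$ divided by the value, so a best response is an edge of maximum value.

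\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item After a move into $e$, the density of $e$ exceeds all densities before the move and all other densities after it. Every BR sequence terminates, with all players on one edge.
\item After a move into $e$, either the profile is a NE, or some move enters an edge of cost at most $c_e$. If $e$ is a cheapest edge, then unique best responses lead to a NE on $e$.
\item If all suboptimal players have the same best response $e$, then all later moves enter $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The new density of $e$ is its value to the mover. This exceeds the density of her old edge. It is also at least her value of each other edge, which exceeds the density of that edge. So the maximum density strictly increases. If two edges are in use, a player on the one of weakly lower density gains by joining the other.

(2) A player outside $e$ is suboptimal, and by (1) she values $e$ strictly more than any other edge of cost at least $c_e$. If everybody is on $e$, then a player can gain only by moving to a cheaper edge. Both assertions follow.

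(3) After a move into $e$, the mover is optimal. For every other player, the value of $e$ has strictly increased and no other value has increased. If she was suboptimal, $e$ is now her unique best edge. If she was optimal, all her values were at most the old maximum density, so the same holds by (1). The hypothesis is therefore preserved.
\end{proof}

\subsubsection{Upper Bounds}

For a profile $p$ that is not a NE, let $\lambda(p)$ be the least cost of an edge that can be entered within two moves. The rule \emph{Look-Ahead} takes a shortest sequence that enters an edge of cost $\lambda(p)$, and selects its first player. It runs in polynomial time.

\begin{theorem}
\label{thm:upper}
In weighted games on parallel edges, Min-Path has inefficiency at most $n/2+1$, and Look-Ahead has inefficiency at most $(n+1)/2$.
\end{theorem}

Scale the game so that the cheapest edge has cost $1$ and a heaviest player $h$ has weight $1$. Call a profile \emph{undecided} if two suboptimal players have different best responses.

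\begin{lemma}
\label{lem:two}
Suppose every move from an undecided profile enters an edge of cost at least $\rho>(n+1)/2$. Then $h$ is suboptimal. Let $e$ be her best response and $e'$ her current edge. All players are on $e$ or $e'$. Every heaviest player $k$ on $e$ is suboptimal with best response $e'$, and
\begin{equation}
\label{eq:two}
n_ew_k\ \ge\ W_e\ \ge\ c_e-1\ \ge\ \rho-1,\qquad n_{e'}\ \ge\ (\rho-1)w_k .
\end{equation}
\end{lemma}

\begin{proof}
If $h$ were optimal, no player would value any other edge above the density of the edge of $h$. That edge would then be the best response of all suboptimal players. So $h$ is suboptimal.

Player $i$ values the cheapest edge at $w_i$ or more. Hence, if she can move into $f$, then
\begin{equation}
\label{eq:load}
W_f\ge(c_f-1)w_i .
\end{equation}
In particular, $W_e\ge c_e-1\ge\rho-1>0$.

Some suboptimal player $i$ has a best response $f\ne e$. If $i$ is not on $e$, then
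\[
\frac{W_f+w_i}{c_f}\ \ge\ \frac{W_e+w_i}{c_e}\ \ge\ 1-\frac{1-w_i}{\rho}\ >\ 0 .
\]
Since $c_f\ge\rho$, this gives $W_f\ge\rho-1$. The $n-1$ players other than $i$ then weigh at least $2(\rho-1)>n-1$, which is impossible.

So $i$ is on $e$, and therefore every heaviest player $k$ on $e$ is suboptimal too. Let $f'$ be the best response of $k$. By \eqref{eq:load}, $n_{f'}\ge(\rho-1)w_k$. Together with $n_ew_k\ge\rho-1$, this yields $n_en_{f'}\ge(\rho-1)^2>(n-1)^2/4$. Thus $n_e+n_{f'}=n$, and $f'=e'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:basic}(3), we may assume that $p^0$ is undecided. Recall that $\OPT(p^0)\ge1$.

Let $\rho$ be the cost of the first edge entered under Min-Path. By Lemma~\ref{lem:basic}(2), the costs of the entered edges never increase, so the final cost is at most $\rho$. If $\rho>(n+1)/2$, then \eqref{eq:two} gives $(\rho-1)^2\le n_en_{e'}\le n^2/4$. In either case $\rho\le n/2+1$.

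Under Look-Ahead, $\lambda$ never increases. This is clear when the chosen sequence has two moves, and follows from Lemma~\ref{lem:basic}(2) when it has one. At the last step it has one move. Hence the final cost is at most $\rho=\lambda(p^0)$. It suffices to rule out the case where $\rho>(n+1)/2$ and $\OPT(p^0)<\rho$.

In that case, let an optimal sequence begin with a move of player $i$ from $p^0$ to $p^1$. The profile $p^1$ is undecided; otherwise the final edge would be entered within two moves. So Lemma~\ref{lem:two} applies to both profiles. Let $e,e'$ and all loads refer to $p^0$.

Player $i$ is optimal in $p^1$, so $i\ne h$, and $h$ is still on $e'$. The best response of $h$ in $p^1$ is still $e$. Indeed, any third edge could have only the optimal player $i$ on it, contrary to Lemma~\ref{lem:two}. Thus $i$ moved between $e$ and $e'$.

Suppose $i$ moved from $e$ to $e'$. By \eqref{eq:two} in $p^1$, we have $W_e-w_i\ge c_e-1\ge\rho-1$. Since the move was profitable,
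\[
\frac{W_{e'}+w_i}{c_{e'}}\ >\ \frac{W_e}{c_e}\ \ge\ 1-\frac{1-w_i}{\rho},
\]
and so $W_{e'}>\rho-1$. The players other than $i$ weigh more than $2(\rho-1)>n-1$, a contradiction.

Suppose $i$ moved from $e'$ to $e$. A heaviest player $k$ on $e$ in $p^1$ is suboptimal, so $k\ne i$, and $k$ is also heaviest on $e$ in $p^0$. Applying \eqref{eq:two} in $p^0$ and in $p^1$ gives $n_ew_k\ge\rho-1$ and $n_{e'}-1\ge(\rho-1)w_k$. Hence $(\rho-1)^2\le n_e(n_{e'}-1)\le(n-1)^2/4$, again a contradiction.
\end{proof}

\subsubsection{Hardness Result}

The guarantee of Look-Ahead cannot be improved, even when the weights are almost equal.

\begin{theorem}
\label{thm:whard}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time deviator rule has inefficiency at most $(n+1)/2-2^{-n}$ in weighted games on parallel edges. This holds even with three edges and all weights within $2^{-n}$ of $1$.
\end{theorem}

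\begin{proof}
Take a \textsc{Subset Sum} instance $b_1,\dots,b_k,T$. By adding a number larger than $T$, we may assume that $k$ is even. Put $B=3(T+\sum_t b_t)$. There are three edges $e,e',g$, and $g$ is initially empty. Each player has an integer \emph{label}.
\begin{itemize}
\item For each \emph{stage} $t=1,\dots,k$ there are two players, with labels $3^tB$ and $3^tB+(-1)^tb_t$. They start on $e$ if $t$ is odd, and on $e'$ if $t$ is even.
\item Player $h$ starts on $e$, with label $z_h=2\bigl(T+B\sum_{t=1}^k(-1)^t3^t\bigr)$. Since $z_h\ge4\cdot3^{k-1}B$, this is strictly the largest label.
\item One more player starts on each of $e$ and $e'$. Their labels are nonpositive, and make the label sums on the two edges equal.
\end{itemize}
So $n=2k+3$. A player with label $z$ has weight $1+\eta z$, where $\eta>0$ is chosen so that all weights lie within $\beta=2^{-n}/(2n)$ of $1$. Initially $W_e-W_{e'}=1$. Let $W$ be the total weight. The edge $g$ costs $1$, and both $e$ and $e'$ cost
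\[
c=\frac{W+w_h+\eta/2}{2w_h}\ \ge\ \frac{n+1}{2}-n\beta\ >\ \frac{n+1}{2}-2^{-n}.
\]

We study the dynamics until $g$ is first entered. The values of $e$ and $e'$ to player $i$ have average $(W+w_i)/(2c)$. For $i\ne h$ this exceeds $w_i$, her value of $g$, because $W(w_h-w_i)>\eta w_i/2$. So only $h$ can be the first to enter $g$.

Let $d=|W_e-W_{e'}|$. If $h$ is on the lighter edge, she prefers the heavier edge to $g$. If she is on the heavier edge, her values of that edge, the lighter edge and $g$ are
\[
\frac{W+d}{2c},\qquad \frac{W-d+2w_h}{2c},\qquad \frac{W+w_h+\eta/2}{2c}.
\]
Thus she can enter $g$ only if $|d-w_h|\le\eta/2$, and $g$ is her unique best response if $d=w_h$.

A move of weight $w$ from the lighter edge replaces $d$ by $d+2w$. A move from the heavier edge is possible iff $w>d$, and replaces $d$ by $2w-d$. So $d$ increases from its initial value $1$. A move of the first kind makes $d>2$, after which $g$ is never entered. Write $d=1+\eta x$, so that initially $x=0$. A move of the second kind, by a player with label $z$, requires $z>x$ and replaces $x$ by $2z-x>z$.

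Suppose $g$ is entered. Then all earlier moves are of the second kind, and the integer $x$ equals $z_h$ at that moment. The labels of the earlier movers satisfy $0<z_1<\dots<z_r<z_h$. So they are distinct stage players, $g$ is entered within $n$ moves, and
\[
T+B\sum_{t=1}^k(-1)^t3^t=\frac{z_h}{2}=\sum_{j=1}^r(-1)^{r-j}z_j .
\]
If both players of a stage occur in the last sum, they are consecutive and have opposite signs. Hence that sum equals $B\sum_t\varepsilon_t3^t+D$, with $\varepsilon_t\in\{-1,0,1\}$ and $|D|\le\sum_tb_t$. Since $|D-T|<B$, uniqueness of balanced ternary expansions gives $\varepsilon_t=(-1)^t$ for all $t$, and $D=T$. So exactly one player of each stage has moved, and $T$ is the sum of $b_t$ over the stages whose second player moved.

Conversely, given a subset with sum $T$, move the corresponding player of each stage, in the order $t=1,\dots,k$. The heavier edge alternates. After stage $t$, the number $x$ is at most twice the last label, and so is below both labels of stage $t+1$. All these moves are therefore possible. At the end, $e$ is heavier and $x=z_h$, so $h$ enters $g$. By Lemma~\ref{lem:basic}(2), $\OPT(p^0)=1$.

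A sequence that never enters $g$ ends with cost $c$. Thus a rule with inefficiency below $c$ enters $g$ within $n$ moves exactly in the yes-instances.
\end{proof}

\subsubsection{Local Deviator Rules}

\begin{theorem}
\label{thm:local}
For every $n\ge6$, every local deviator rule has inefficiency at least $\lfloor n/2\rfloor+1$ in weighted $n$-player games on three parallel edges. In particular, for even $n$, Min-Path is a best local rule, with inefficiency exactly $n/2+1$.
\end{theorem}

\begin{proof}
Let $q_0=\lfloor n/2\rfloor$, $q_1=\lceil n/2\rceil$ and $0<\beta<1/n$. There is an empty edge $g$ of cost $1$, and two edges $e_0,e_1$ with distinct costs satisfying
\[
\frac{q_j+1}{1+\beta}<c_j<\frac{q_j+1+\beta}{1+\beta}\qquad(j=0,1).
\]
We define two games $G_0$ and $G_1$. In both, $q_j$ players start on $e_j$. In $G_b$, one player $h$ on $e_b$ has weight $1+\beta$, another player on $e_b$ has weight $1-\beta$, and all others have weight $1$. So the loads are $q_0$ and $q_1$ in both games.

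A player of weight $w$ values her own edge below $1$, and values $g$ at $w$. She values the opposite edge $e_j$ at
\[
\frac{q_j+w}{c_j}>\frac{(q_j+w)(1+\beta)}{q_j+1+\beta}\ge\max\{w,1\}.
\]
So her unique best response is the opposite edge. A unit-weight player on $e_j$ therefore has the same state vector $u_j$ in both games. The vectors $u_0$ and $u_1$ are distinct, and both occur in both games.

Consider $G_b$. Suppose the first mover comes from $e_{1-b}$. Then $h$ values each $e_j$ at no more than $(q_j+1)/c_j<1+\beta$, and can move to $g$. Hence $\OPT(p^0)=1$.

Suppose instead that the first mover comes from $e_b$. Then $e_{1-b}$ has density above $1$. Its original users value $g$ at $1$, and $e_b$ at no more than $(q_b+\beta)/c_b<1$, so they are optimal. The players left on $e_b$ still have the unique best response $e_{1-b}$. By Lemma~\ref{lem:basic}(3), the final cost is $c_{1-b}>(q_0+1)/(1+\beta)$.

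A rule with inefficiency at most $(q_0+1)/(1+\beta)$ must therefore select $u_1$ in $G_0$ and $u_0$ in $G_1$. Such a rule is not local. Letting $\beta\to0$ proves the lower bound, and Theorem~\ref{thm:upper} gives the last assertion.
\end{proof}

\section{Conclusions and Open Problems}

In general networks, even with one source, an efficient choice of the order of moves guarantees essentially nothing beyond the price of anarchy. The same holds, up to lower-order terms, in EP networks. In SPP networks the best order can always be found efficiently. For weighted players on parallel edges, efficient and local rules can both halve the bound $n$, and can do no better.

Some small gaps remain. The instances of Theorem~\ref{thm:whard} have an odd number of players, and the bounds for local rules differ by $1/2$ when $n$ is odd. We do not know whether Theorem~\ref{thm:ep} holds with $n-O(1)$ in place of $n-n^\delta$. It also remains open how well local rules can perform in SPP networks as a function of $m$, and whether Theorem~\ref{thm:main} extends to the expected inefficiency of randomized rules.

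\appendix
\section{Network Topologies}
\label{app:top}

All networks here are directed and have two distinguished terminals. A \emph{parallel-edge network} consists of edges from the first terminal to the second. A \emph{series of parallel paths} (SPP) network is a concatenation of parallel-edge networks, called its \emph{segments}.

The \emph{extension-parallel} (EP) networks form the smallest class that contains the single edge and is closed under two operations: composing two networks in parallel, and attaching one edge in series at either terminal. As in \cite{FST}, the sources and targets of the players in SPP and EP networks need not be the terminals.

\end{document}
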